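\documentstyle[twocolumn,aps]{revtex}

\begin{document}
\draft
\title{Finite Floppy Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Membranes without stiffness, stabilized by fourth-order bending elasticity, have been found to be smooth at a homogeneous saddle point in infinitely many dimensions. We determine their renormalization group equations to all loop orders in every embedding dimension $D\ge3$. The original model acquires stiffness at the exact rate $3k_{\rm B}T/8\pi$, so that its fixed point is absent at finite $D$. Multiplying its quartic curvature term by $4(D-1)/(4D-1)$ restores the fixed point and gives a finite theory, with Hausdorff dimension $D_H=2$ to all orders in perturbation theory. At $D=\infty$ we show that the saddle point is stable at every wavelength, even for zero bare tension.
\end{abstract}

\narrowtext
{\bf 1.} The shape of an ordinary fluid membrane is controlled by its bending stiffness \cite{helfrich}. Thermal undulations reduce this stiffness logarithmically \cite{soft}, and large membranes lose their orientational order. In the limit of many embedding dimensions $D$, David and Guitter found in addition that the homogeneous state is unstable at finite wavelengths when the tension is small \cite{dg}.

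Diamantini, Kleinert and Trugenberger (DKT) proposed that {\em floppy membranes\/} behave differently \cite{floppy,hyper}. These have no stiffness $\kappa$, and their fluctuations are limited by a curvature-gradient energy with coefficient $1/m$. At $D=\infty$, DKT obtained a fixed point with $\kappa=0$ at which the bare tension $r$ and the parameter $m$ have no anomalous dimensions and the surface has Hausdorff dimension $D_H=2$. They extended this result to energies with more derivatives \cite{univ}. The same fixed point has recently been proposed as an ultraviolet-complete confining string in four dimensions \cite{dqtz}.

These works use the leading order in $1/D$ and assume a homogeneous saddle point. To our knowledge, neither the survival of the fixed point at finite $D$ nor the stability of the saddle point has been established. In this note we address both questions.

We first obtain the renormalization group equations for every $D$ and to all loop orders. They show that the DKT energy, and each of its higher-derivative versions, generates stiffness at any finite $D$. The fixed point does exist for every $D\ge3$, but at a different weight $\eta$ of the quartic curvature term,
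\begin{equation}
\eta^*={4(D-1)\over 4D-1}\ .
\label{star}
\end{equation}
This is $8/11$ for membranes in three dimensions and $4/5$ for strings in four. The DKT value $\eta=1$ is its limit for $D\to\infty$. We then show that, in this limit, the saddle point is locally stable for all $r\ge0$.

The mechanism of the first part is known from higher-derivative gravity. There, too, the divergences stop at a finite loop order \cite{als}, and they can be cancelled by terms quartic in the curvature \cite{mr}. The stability criterion of the second part is that of Ref.~\cite{dg}.

{\bf 2.} Let ${\bf x}(\xi)$ be a surface with induced metric $g_{ab}$, second fundamental form ${\bf C}_{ab}={\cal D}_a\partial_b{\bf x}$, mean curvature vector ${\bf H}={\cal D}^2{\bf x}$ and Gaussian curvature $K$. We write
$M_{ab}={\bf C}_{ac}\cdot{\bf C}^c{}_b$ and ${\rm Tr}\,C^4=M_{ab}M^{ab}$. In units $k_{\rm B}T=1$ our Hamiltonian is
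\begin{equation}
{\cal H}=\int d^2\xi\sqrt g\left[r+{\kappa\over2}{\bf H}^2
+{|{\cal D}^\perp{\bf H}|^2+\eta\,{\rm Tr}\,C^4\over2m}\right],
\label{ham}
\end{equation}
where ${\cal D}^\perp_a$ is the normal part of the derivative. The Weingarten, Codazzi and Gauss equations give
\begin{eqnarray}
{\cal D}^2{\cal D}_a{\bf x}&=&{\cal D}^\perp_a{\bf H}-M_a{}^b\,\partial_b{\bf x}\ ,\nonumber\\
|\partial{\bf H}|^2&=&|{\cal D}^\perp{\bf H}|^2+|{\bf H}\cdot{\bf C}_{ab}|^2\ ,\label{ident}\\
M_{ab}&=&{\bf H}\cdot{\bf C}_{ab}-Kg_{ab}\ .\nonumber
\end{eqnarray}
For $\eta=1$ the last numerator in (\ref{ham}) is therefore
\begin{equation}
|{\cal D}^2{\cal D}_a{\bf x}|^2=|\partial{\bf H}|^2-2K{\bf H}^2+2K^2\ ,
\label{dkt}
\end{equation}
and ${\cal H}$ is the energy of Ref.~\cite{floppy}, up to the topological integral of $K$. For generality we also allow the remaining quartic invariants,
\begin{equation}
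\eta_1({\bf H}^2)^2+\eta_2K{\bf H}^2+\eta_3K^2+\eta_4|{\bf C}_{ab}\cdot{\bf C}_{cd}|^2\ ,
\label{extra}
\end{equation}
to be added to that numerator. They are set to zero unless displayed.

{\bf 3.} We expand about a plane, ${\bf x}=(\xi,\phi)$, where $\phi$ has $n=D-2$ components. The surface is continued to $d=2-\epsilon$ dimensions at fixed $n$, so that ultralocal factors in the measure drop out. The propagator is
\begin{equation}
G(p)={1\over p^2V(p^2)}\ ,\qquad V(z)=r+\kappa z+{z^2\over m}\ ,
\end{equation}
and we assume $V>0$ for $z\ge0$.

We use three standard results \cite{renorm}. A graph whose subdivergences have been subtracted converges if its degree of divergence $\omega$ is negative. Otherwise its divergent part is a polynomial of degree at most $\omega$ in the external momenta. Finally, dimensional regularization respects the Ward identities of the Euclidean group.

The energy depends only on the slope $u_a=\partial_a\phi$. Its propagator $p_ap_bG(p)$ is bounded, so there are no infrared divergences, and it decays like $m/p^4$. The vertices proportional to $1/m$, $\kappa$ and $r$ carry four, two and no derivatives of $u$. A one-particle irreducible graph with $L$ loops, and with $N_\kappa$ and $N_r$ vertices or propagator insertions of the last two kinds, thus has
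\begin{equation}
\omega=4-2L-2N_\kappa-4N_r\ .
\label{omega}
\end{equation}
Counterterms with two derivatives of $u$ arise only at one loop. Those without derivatives arise at one loop, with a factor $\kappa m$, and at two loops, with a factor $m$. There are no others.

The same count for a graph with one insertion of a function $F(u)$ gives
\begin{equation}
\omega\le-2L<0\ .
\label{comp}
\end{equation}
Functions of the tangent plane, such as $\sqrt g$, therefore need no renormalization.

A rotation which tilts the reference plane acts as
$\delta\phi^i=\theta^i_a\xi^a+\theta^j_a\phi^j\partial_a\phi^i$.
The composite operator in this formula has one derivative less than $u^2$, so it also obeys (\ref{comp}). The transformation is then unrenormalized. By the usual induction in the loop order \cite{bzl}, the pole terms are invariant under the classical Euclidean group.

The only such invariants with at most two derivatives of $u$ are the integrals of $\sqrt g$, $\sqrt g\,{\bf H}^2$ and $\sqrt g\,K$. The last is topological for $d=2$. Its pole is subtracted as for the Nambu-Goto string \cite{dfg}, and this will be understood whenever we call the theory finite. Its part quadratic in $\phi$ is a total derivative in any $d$, so it does not enter the calculations below.

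We conclude that $m$ and all the $\eta$'s are unrenormalized. The complete renormalization of $\kappa$ and $r$ can be read off from the one-loop self-energy and the two-loop free energy of the plane.

{\bf 4.} There are no cubic vertices, so both quantities are fixed by the quartic one. Write it as
$v(p_1,p_2,p_3,p_4)(\phi_{p_1}\!\cdot\phi_{p_2})(\phi_{p_3}\!\cdot\phi_{p_4})$,
symmetrized within each pair and between the pairs. Define
\begin{equation}
\Gamma(p,q)=\langle 4n\,v(q,-q,p,-p)+8\,v(q,p,-q,-p)\rangle\ ,
\end{equation}
where the brackets average over the cosine $c$ of the angle between $p$ and $q$. We shall need $\langle c^2\rangle=1/d$ and $\langle c^4\rangle=3/[d(d+2)]$. With $\int_p=\int d^dp/(2\pi)^d$, the self-energy and the two-loop free energy per projected area are
\begin{equation}
\Sigma(q)=\int_pG(p)\Gamma(p,q)\ ,\qquad f_2={n\over4}\int_qG(q)\Sigma(q)\ .
\label{sigma}
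\end{equation}

Consider first an energy
${1\over2}\int\!\sqrt g\ {\bf x}\cdot\Delta U(\Delta)\,{\bf x}$,
where $\Delta=-{\cal D}^2$ acts on scalars and $U$ is a polynomial with $U(0)=0$. Its quartic part has two sources. Since ${\bf H}$ is normal to the surface, $\Delta\xi^a=\partial_a\phi\cdot\partial^2\phi+O(\phi^4)$. The in-plane coordinates thus contribute
\[
{1\over2}\int(\partial_a\phi\cdot\partial^2\phi)\,{U(\Delta)\over\Delta}\,(\partial_a\phi\cdot\partial^2\phi)\ .
\]
The transverse ones contribute the first variation of ${1\over2}\int\!\sqrt g\,\phi\cdot\Delta U(\Delta)\phi$ under $\delta g_{ab}=\partial_a\phi\cdot\partial_b\phi$. To find it, write $\Delta={\cal N}^{-1}{\cal S}$, with the quadratic forms ${\cal S}=\int\!\sqrt g\,g^{ab}\partial_a\phi\cdot\partial_b\phi$ and ${\cal N}=\int\!\sqrt g\,\phi^2$. Between plane waves of squared momenta $z$ and $z'$, the variation of ${\cal N}\Delta U(\Delta)$ is
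\[
\delta{\cal S}\,P[z,z']-\delta{\cal N}\,zz'\,U[z,z']\ .
\]
Here $P(z)=zU(z)$ and $U[z,z']=[U(z)-U(z')]/(z-z')$.

For the momenta $(q,-q,p,-p)$ the in-plane term vanishes, while $\delta{\cal S}=p^2q^2({1\over2}-c^2)$ and $\delta{\cal N}=p^2/2$. For $(q,p,-q,-p)$ the in-plane term is $p^2q^2U((p+q)^2)/8$, while $\delta{\cal S}=-p^2q^2/2$ and $\delta{\cal N}$ averages to zero. Hence
\begin{eqnarray}
{\Gamma_U\over p^2q^2}&=&n\left({1\over2}-{1\over d}\right)\left[P'(p^2)+P'(q^2)\right]\nonumber\\
&&-{n\over2}\left[p^2U'(p^2)+q^2U'(q^2)\right]\nonumber\\
&&+\langle U((p+q)^2)\rangle-2P[p^2,q^2]\ .
\label{gu}
\end{eqnarray}
The area term adds $r[n({1\over2}-{1\over d})-1]$ to the right-hand side. The choice $U=\kappa z+z^2/m$ gives the energy density $\kappa{\bf H}^2/2+|\partial{\bf H}|^2/2m$. By (\ref{ident}), this differs from (\ref{ham}) by terms quartic in the curvature, which contribute to $\Gamma$ only a multiple of $p^4q^4$. Altogether,
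\begin{eqnarray}
{\Gamma\over p^2q^2}&=&-r-\left({n\over2}+1\right)\kappa\,(p^2+q^2)\nonumber\\
&&-{n+1\over m}(p^4+q^4)+{b\over m}\,p^2q^2\ .
\label{gamma}
\end{eqnarray}
We have omitted corrections $O(\epsilon)$ to the first three coefficients, which will multiply at most simple poles. The coefficient $b$ is needed for general $d$.

Equation (\ref{gu}) contributes $4/d$ to $b$. An energy density $|Y|^2/2m$, with $Y$ bilinear in ${\bf C}_{ab}$, contributes
\[
2n\langle Y(q,-q)\cdot Y(p,-p)\rangle+4\langle|Y(q,p)|^2\rangle\ ,
\]
evaluated on unit vectors $p$, $q$. The two tensors occurring in (\ref{ham}) and (\ref{ident}) give
\[
\begin{array}{lll}
Y&Y(q,p)&\mbox{contribution}\\[2pt]
{\bf H}\cdot{\bf C}_{ab}\ &(p_ap_b+q_aq_b)/2&2n\langle c^2\rangle+2\langle1+c^2\rangle\\
M_{ab}&c\,(p_aq_b+q_ap_b)/2\ \ &2n\langle c^2\rangle+2\langle c^2+c^4\rangle
\end{array}
\]
We subtract the first entry from $4/d$ and add $\eta$ times the second:
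\begin{equation}
b={2\over d}\left[\eta\left(n+1+{3\over d+2}\right)-(n+d-1)\right].
\label{bd}
\end{equation}
The terms (\ref{extra}) follow in the same way from ${\bf H}^2\to1$, $K\to(1-c^2)/2$ and ${\bf C}_{ab}\cdot{\bf C}_{cd}\to(p_ap_bq_cq_d+q_aq_bp_cp_d)/2$. For $d=2$ the full result is
\begin{eqnarray}
b&=&\left(D-{1\over4}\right)\eta-(D-1)\nonumber\\
&&+2D\eta_1+\eta_2+{3\over8}\eta_3+{3D+5\over4}\eta_4\ .
\label{b}
\end{eqnarray}

There are two simple checks. For $1/m=0$, Eqs.~(\ref{sigma}) and (\ref{gamma}) give the known softening $\delta\kappa=-(D/4\pi)\ln\Lambda$ of stiff membranes \cite{soft}, with $\Lambda$ the cutoff. For $\eta=0$ we can expand instead about a unit cylinder, on which ${\cal D}^\perp{\bf H}=0$. The radial displacement has the kernel $p^2(p^2-1)^2/m$. The other $n-1$ have $(p^6-2p^2p_1^2+p_1^2)/m$, with $p_1$ the momentum around the cylinder. The logarithmic divergence of their determinant gives $b=-2-(n-1)$, in agreement with (\ref{b}).

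We now carry out the renormalization. Let $I_j=\int_p|p|^jG(p)$. The integral $I_2$ converges, and $I_6=-m(rI_2+\kappa I_4)$ because $\int_p1=0$. The only pole is that of $I_4=mE+{\rm finite}$, where $E=\mu^{-\epsilon}/2\pi\epsilon$ and $\mu$ is the renormalization scale. From (\ref{sigma}),
\begin{eqnarray}
\Sigma(q)&=&{n\over2}\kappa I_4\,q^2+{b\over m}I_4\,q^4+{\rm finite}\ ,\\
f_2&=&{n\over4}\left[{b\over m}I_4^2+n\kappa I_4I_2+(2n+1)\,rI_2^2\right].
\label{f2}
\end{eqnarray}
The one-loop counterterms are thus $\delta r=-n\kappa mE/2$ and $\delta\kappa=-bE$, where we retain the full $d$-dependence of $b$. They add ${n\over2}(\delta r\,I_2+\delta\kappa\,I_4)$ to $f_2$. This cancels the pole of the middle term in (\ref{f2}) and turns the first into
\[
{nb\over4m}\left[(I_4-mE)^2-m^2E^2\right].
\]
The bare parameters are therefore, to all orders,
\begin{equation}
\kappa_0=\kappa-bE\ ,\qquad r_0=r-{n\over2}\kappa mE+{n\over4}\,bmE^2\ .
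\label{bare}
\end{equation}
We differentiate at fixed $\kappa_0$ and $r_0$ with respect to the logarithmic length $\ell=\ln(\Lambda/\mu)$. The terms in $bE$ cancel, and for $\epsilon\to0$ we obtain the exact equations
\begin{equation}
{d\kappa\over d\ell}={b\over2\pi}\ ,\qquad
{d\over d\ell}\,{r\over m}={(D-2)\,\kappa\over4\pi}\ ,\qquad
{dm\over d\ell}=0\ .
\label{rg}
\end{equation}

The DKT fixed point requires that $\kappa$ and $r/m$ do not run. By (\ref{rg}) this happens if and only if $\kappa=0$ and $b=0$. For the original model, $\eta=1$, we find $b=3/4$ in every dimension. A membrane which is floppy at the molecular scale $1/\Lambda$ then has
\begin{equation}
\kappa={3\ell\over8\pi}\ ,\qquad
{r\over m}=\left({r\over m}\right)_{\ell=0}+{3(D-2)\over64\pi^2}\,\ell^2\ ,
\end{equation}
on scales where the $1/m$ term dominates. It {\em stiffens\/}, in contrast to an ordinary membrane. The effect is invisible at leading order in $1/D$, where the natural size of $\kappa$ is $O(D)$.

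The condition $b=0$, on the other hand, is solved by (\ref{star}). We continue $\eta^*$ to $d$ dimensions so that (\ref{bd}) vanishes identically; another continuation amounts to a constant shift of $\kappa$. For $\kappa=0$, all the counterterms in (\ref{bare}) then disappear. Thus {\em the floppy membrane with $\eta=\eta^*$ is finite to all orders in every dimension\/}. Since $\eta^*>0$, its bending energy is still a sum of squares.

The higher truncations of Ref.~\cite{univ} do not have this property. Their energies are ${1\over2}\int\!\sqrt g\ {\cal D}_a{\bf x}\cdot V(-{\cal D}^2){\cal D}^a{\bf x}$, where $V$ has the leading term $z^k/m$. Equation (\ref{omega}) becomes $\omega\le2L-2k(L-1)$, so for $k\ge3$ only one-loop graphs diverge. The first equation in (\ref{rg}) remains exact, with $b$ the coefficient of $p^{2k}q^4/m$ in $\Gamma$.

If ${\cal D}^2$ is taken to act on the scalars ${\bf x}$, Eq.~(\ref{gu}) gives $b=k^2-2$, because $\langle(p+q)^{2k}\rangle=p^{2k}+k^2p^{2k-2}q^2+\dots$. If it acts on the vectors ${\cal D}_a{\bf x}$, as in (\ref{dkt}), then $-{\cal D}^2$ is the Hodge Laplacian minus $K$. Expanding in $K$ adds to $2m{\cal H}$ the quartic density
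\begin{eqnarray}
&&-K\sum_{j=0}^{k-1}\Delta^j\partial_a\phi\cdot\Delta^{k-1-j}\partial_a\phi\nonumber\\
&&-2K\Delta^{k-2}\partial_a(\partial_a\phi\cdot\partial^2\phi)+2K\Delta^{k-2}K\ .\nonumber
\end{eqnarray}
The factor $K$ vanishes on the pair $(p,-p)$. On $(q,p)$ the first line is odd in $c$, and $\partial_a(\partial_a\phi\cdot\partial^2\phi)$ becomes $p^2q^2+(p\cdot q)(p^2+q^2)/2$. The second line thus adds
$\langle2(1-c^2)^2-4(1-c^2)[1+(k-2)c^2]\rangle=-(2k+1)/4$
to $b$, giving
\begin{equation}
b={4k^2-2k-9\over4}\ .
\end{equation}
For $k=2$ this reproduces $3/4$. In either reading $b>0$ for all $k\ge2$, so that no truncation has the fixed point at finite $D$.

{\bf 5.} We turn to the geometry of the finite membrane. The physical tension $\tau$ is the free energy per projected area, and $\rho=\partial\tau/\partial r$ is the ratio of true to projected area. The loop expansion proceeds in powers of $\sqrt{m/r}$. With $I_2=\sqrt{m/r}/8$, the one-loop determinant and (\ref{f2}) give
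\begin{eqnarray}
\tau&=&r+{n\over8}\sqrt{mr}+{n(2n+1)\over256}\,m+O\!\left({m^{3/2}\over r^{1/2}}\right),\nonumber\\
\rho&=&1+{n\over16}\sqrt{m\over r}+O\!\left({m^{3/2}\over r^{3/2}}\right),
\end{eqnarray}
and all further coefficients are finite.

The full inverse propagator has the form $p_ap_bW_{ab}(p)$, where $W_{ab}$ is the irreducible two-point function of the slope. The slope propagator is bounded, and continuous away from the origin. By dominated convergence, $W_{ab}$ is then continuous at $p=0$ in each order. Its value there is the second derivative of the free energy with respect to a uniform slope. Rotational invariance makes this free energy equal to $\tau\sqrt g$, so $W_{ab}(0)=\tau\delta_{ab}$, as for stiff membranes \cite{cai}.

At large $p$, power counting bounds $W_{ab}$ by $p^4$ times a power of $\ln p$ in each order. The mean square distance $d_E^2=\xi^2+\langle|\phi(\xi)-\phi(0)|^2\rangle$ of two points in the embedding space therefore behaves as
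\begin{equation}
d_E^2\simeq\cases{\left(1+\langle|\partial_1\phi|^2\rangle\right)\xi^2\ ,&$\xi\to0$,\cr
\xi^2+\displaystyle{n\over\pi\tau}\ln|\xi|\ ,&$\xi\to\infty$.}
\end{equation}
The coefficient in the first line is finite by (\ref{comp}). Moreover $\langle|u(\xi)-u(0)|^2\rangle$ vanishes like $\xi^2$ up to logarithms, so the tangent plane is continuous in mean square.

Thus $d_E^2$ scales like $\xi^2$ at both ends, and the area grows like the projected area with a finite ratio $\rho$. This is the criterion for $D_H=2$ used in Ref.~\cite{floppy}, and it now holds for every $D$, order by order, with the cutoff removed. For a stiff membrane already $I_2$ diverges.

{\bf 6.} The case $r=0$ lies outside the loop expansion. It can be reached at large $D$, where $\eta^*\to1$ and we may use (\ref{dkt}) with $\kappa=0$. We treat the metric as an independent field, tied to ${\bf x}$ by a Lagrange multiplier $\lambda^{ab}$. In the conformal gauge $g_{ab}=e^{2\sigma}\delta_{ab}$ we have ${\bf H}=e^{-2\sigma}\partial^2{\bf x}$, and the energy density is
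\begin{eqnarray}
&&\left(r-{\lambda^{aa}\over2}\right)e^{2\sigma}+{1\over2}\lambda^{ab}\partial_a{\bf x}\cdot\partial_b{\bf x}\nonumber\\
&&+{1\over2m}\left[|\partial{\bf H}|^2+2(\partial^2\sigma){\bf H}^2+2e^{-2\sigma}(\partial^2\sigma)^2\right].
\label{conf}
\end{eqnarray}
The DKT saddle point is $\sigma=0$, $\lambda^{ab}=\tau\delta^{ab}$, $\langle{\bf x}\rangle=(\xi/\sqrt\rho,0)$. In terms of $\alpha=(8/n)\sqrt{\tau/m}$, its gap equations read
\begin{equation}
r=\tau\left(1-{1\over\alpha}\right),\qquad{1\over\rho}=1-{1\over2\alpha}\ .
\end{equation}
The range $r\ge0$ corresponds to $\alpha\ge1$, that is, to $\rho\le2$.

The fluctuations of $\lambda^{ab}$ run along the imaginary axis. Integrating them out therefore amounts to {\em maximizing\/} over real $\lambda^{ab}$. The saddle point is stable if the resulting function of the metric has a minimum \cite{dg}. Any trial multiplier gives a lower bound on this function, and we shall use this twice.

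For a constant metric, in the coordinates of the reference plane, take the multiplier $\tau'\sqrt g\,g^{ab}$. The free energy per projected area is then
\[
\sqrt g\left(r-\tau'+{n\over8}\sqrt{m\tau'}\right)+{\tau'\over2}\sqrt g\,g^{aa}\ .
\]
At $\tau'=\tau$ the bracket vanishes. The second term is at least $\tau$, with equality only for an isotropic metric. For an isotropic metric with $\sqrt g\ne\rho$, the derivative with respect to $\tau'$ is $1-\sqrt g/\rho\ne0$, so a nearby $\tau'$ gives more than $\tau$. Hence uniform deformations raise the free energy.

For a mode of wave vector $q\ne0$, put $\lambda^{ab}=\tau(\delta^{ab}+\chi^{ab})$ and choose units with $m\tau=1$, so that $\tau=1/m=n\alpha/8$. Let $p'=p+q$ and
\begin{eqnarray}
&&y=q^2,\quad z=p^2,\quad z'=p'^2,\quad s=z+z',\nonumber\\
&&w=(1+z^2)(1+z'^2)\ .\nonumber
\end{eqnarray}
Integrating over ${\bf x}$ gives ${n\over2}{\rm Tr}\ln{\cal O}$. After a factor $|p|$ is removed on each side, ${\cal O}$ equals $1+z^2$ at the saddle point. From (\ref{conf}), its first- and second-order variations are
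\begin{eqnarray}
{\cal O}_1(p,p')&=&\hat p_a\chi^{ab}\hat p'_b-2\sqrt{zz'}\,(s+y)\,\sigma\ ,\nonumber\\
{\cal O}_2(p,p)&=&4z\,(s+2y)\,|\sigma|^2\ ,\nonumber
\end{eqnarray}
where hats denote unit vectors. The in-plane displacement also couples linearly to $\chi^{ab}$, through $\langle{\bf x}\rangle$. Its elimination adds $-\tau|\chi^{ab}\hat q_b|^2/[2\rho(1+y^2)]$.

We expand the logarithm, symmetrize in $z$ and $z'$, and include the terms of (\ref{conf}) which do not contain ${\bf x}$. The quadratic free energy of the mode is
$n[\Phi\sigma^2+\sigma J^{ab}\chi^{ab}-\Pi(\chi)]$, with
\begin{eqnarray}
\Phi&=&\int_p{s(s+2y)-zz'y^2\over w}-{5y\over8\pi}-{1\over4}+{\alpha y^2\over8}\ ,\nonumber\\
J^{ab}&=&\int_p{p_ap'_b\,(s+y)\over w}-{\alpha\over8}\,\delta^{ab}\ ,\label{hess}\\
\Pi&=&{1\over4}\int_p{|\hat p_a\chi^{ab}\hat p'_b|^2\over w}+{(2\alpha-1)|\chi^{ab}\hat q_b|^2\over32(1+y^2)}\ .\nonumber
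\end{eqnarray}
All these integrals converge, and $\Pi$ is positive definite for $\alpha\ge1/2$.

The term $-5y/8\pi$ is the conformal anomaly, and it is fixed as follows. Only the $\sigma\sigma$ graphs are superficially divergent, and they are so quadratically. Their covariant value can thus differ from the integral in $\Phi$ only by a polynomial of first degree in $y$. To determine it we take $\chi=0$ and small $y$. The covariant operator is then $\Delta(1+\Delta^2)-2\Delta K\Delta$. The massless factor gives Polyakov's term \cite{liouville},
${1\over2}{\rm Tr}\ln\Delta=-\int(\partial\sigma)^2/24\pi$.
The factor $1+\Delta^2$ and the insertions of $K$ involve only massive propagators. They give one eighth of the area, a multiple of the Euler characteristic, and terms $O(K^2)$. The covariant coefficient of $\sigma^2$ is hence
\[
{1\over4}-{y\over24\pi}+O(y^2)\ .
\]
On the other hand, expanding about the mean momentum $(p+p')/2$,
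\begin{eqnarray}
\int_p{s^2\over w}&=&{1\over4}-{y\over\pi}\int_0^\infty\!{t^3(1-t^2)\,dt\over(1+t^2)^4}+O(y^2)\nonumber\\
&=&{1\over4}+{y\over12\pi}+O(y^2)\ ,\nonumber
\end{eqnarray}
while $\int_p2sy/w=y/2\pi+O(y^2)$. The difference is $-5y/8\pi$, as stated.

The stability of the mode is decided by the sign of
\begin{equation}
{\cal K}(y)=\Phi+\max_\chi\left[J^{ab}\chi^{ab}-\Pi(\chi)\right].
\end{equation}
We take the trial multiplier $\chi^{ab}=-2\delta^{ab}$. Since $2p\cdot p'=s-y$, it cancels the term $s^2$ in $\Phi$ and leaves
\begin{eqnarray}
{\cal K}&\ge&(2\alpha-1)\left[{1\over4}-{1\over8(1+y^2)}\right]+{\alpha y^2\over8}-{5y\over8\pi}\nonumber\\
&&+\int_p{2sy+y^2-(\hat p\cdot\hat p')^2-zz'y^2\over w}\ .
\end{eqnarray}
Now $s\ge y/2$, so the first three terms in the numerator add up to at least $2y^2-1$. The Cauchy-Schwarz inequality gives
\begin{eqnarray}
\int_p{1\over w}&\le&\int_p{1\over(1+z^2)^2}={1\over16}\ ,\nonumber\\
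\int_p{zz'\over w}&\le&\int_p{z^2\over(1+z^2)^2}={1\over16}\ .\nonumber
\end{eqnarray}
Using also $5/8\pi<1/5$, we obtain
\begin{eqnarray}
{\cal K}&\ge&(2\alpha-1)\left[{y^2\over16}+{1\over4}-{1\over8(1+y^2)}\right]\nonumber\\
&&-{y\over5}-{\max(0,1-2y^2)\over16}\ .
\end{eqnarray}
The square bracket is positive, so for $\alpha\ge1$ its prefactor can be replaced by one. It follows that
\begin{equation}
{\cal K}\ge\cases{\displaystyle{3y^2\over16}-{y\over5}+{1\over16}\ge{11\over1200}\ ,&$y^2\le{1\over2}$,\cr\cr
\displaystyle{y^2\over16}-{y\over5}+{1\over6}\ge{1\over150}\ ,&$y^2\ge{1\over2}$.}
\end{equation}
Thus {\em for all $r\ge0$ the floppy membrane is stable at every wavelength\/}, with a uniform gap.

Some restriction on $\rho$ is necessary. At $\alpha=1/2$, Eq.~(\ref{hess}) gives $\Phi=-y/24\pi+O(y^2)$ and $J^{ab}=O(y)$, while $\Pi$ stays positive definite as $y\to0$. Hence ${\cal K}<0$ at small $y>0$. By continuity, such a mode remains unstable for $\alpha$ slightly above $1/2$. The David-Guitter instability is therefore present also for floppy membranes. It occurs only at negative bare tension, and it sets in at a finite $\rho>2$.

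{\bf 7.} To summarize, the fixed point of floppy membranes exists in every embedding dimension, provided the quartic curvature couplings satisfy the single linear condition $b=0$. The original model meets this condition only to leading order in $1/D$. In three dimensions, the energy density $r+[(\nabla H)^2+{8\over11}{\rm Tr}\,C^4]/2m$ defines a finite theory of surfaces with $D_H=2$ to all orders.

Our results at finite $D$ concern the loop expansion, whose convergence we have not studied. Those at zero bare tension concern local stability at leading order in $1/D$. Whether the smooth state is the global minimum, and whether it persists down to $r=0$ in three dimensions, remains open.

\end{document}
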